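\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\begin{document}

\title{On the growth and the computation of closed Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the closed Ramsey numbers $R^{cl}(\omega+n,k)$ for arbitrary finite $k$.
Let $E(n,k)$ be the leading exponent in the Cantor normal form of this ordinal.
It is known that $E(1,k)=k-1$ and that $E(n,3)=2$ for every $n\geq 1$.
We prove that, for an absolute constant $c>0$ and all large $k$,
\begin{align*}
c\,k^2/\log k &\leq E(2,k) \leq R(3,k)-1,\\
c\,k^2/\log\log k &\leq E(n,k) \leq \tbinom{k}{2}+1 \qquad\text{for all } n\geq 3.
\end{align*}
Thus $E(2,k)$ has the same order of magnitude as the classical Ramsey number $R(3,k)$,
whereas $E(3,k)$ has a strictly larger one. We also give an algorithm that computes
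$R^{cl}(\alpha,k)$ exactly for every $\alpha<\omega^\omega$ and every finite $k$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The partition calculus of Erd\H{o}s and Rado \cite{ER56} asks for homogeneous sets of a
prescribed order type. In its topological form, studied by Baumgartner \cite{Bau86} and
developed for pairs of countable ordinals by Caicedo and Hilton \cite{CH17}, the
homogeneous set must also carry the correct topology. In this paper, we investigate how
the resulting Ramsey numbers depend on the finite target, and how they can be computed.

A set of ordinals is a \emph{closed copy} of $\alpha$ if it has order type $\alpha$ and
contains all of its limit points below its supremum. For a positive integer $k$, we write
$\gamma\rightarrow_{cl}(\alpha,k)^2$ if every red-blue coloring of the pairs from $\gamma$
admits a red homogeneous closed copy of $\alpha$ or a blue homogeneous set of size $k$. The
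least such $\gamma$ is the \emph{closed Ramsey number} $R^{cl}(\alpha,k)$. Classical Ramsey
numbers are denoted by $R(\cdot,\cdot)$. For $n\geq 1$ and $k\geq 2$, define $E(n,k)$ by
\[\omega^{E(n,k)}\leq R^{cl}(\omega+n,k)<\omega^{E(n,k)+1}.\]

The work following \cite{CH17} has concentrated on $k=3$. Mermelstein \cite{Mer19,Mer20}
showed that $R^{cl}(\omega\cdot 2,3)=\omega^3\cdot 2$ and $R^{cl}(\omega^2,3)=\omega^6$.
Kaya and Sa\u{g}lam \cite{KS} proved that $R^{cl}(\omega+n,3)$ has leading term
$\omega^2\cdot n$, so that $E(n,3)=2$ for all $n$. Duman, G\"on\"ul, Kaya, Saxena and Tamer
\cite{DGKST} placed $R^{cl}(\omega\cdot n+1,3)$ between $\omega^4$ and $\omega^5$ for
$n\geq2$. For general $k$, one has the following.

\begin{fact}[\cite{CH17}]\label{fact-ch}
$R^{cl}(\omega+1,k)=\omega^{k-1}+1$ for every integer $k\geq 2$.
\end{fact}

The stepping-up inequalities in \cite[Section 5]{CH17} give $E(n,k)=O(k^n)$ for fixed $n$
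and $E(n,k)=O(2^k)$ uniformly in $n$. To our knowledge, the only lower bound available so
far is $E(n,k)\geq k-1$, which follows from Fact \ref{fact-ch} and is an equality when
$n=1$ or $k=3$. These two cases turn out to be misleading. Recall from \cite{AKS80,Kim95}
that $R(3,k)=\Theta(k^2/\log k)$. Our first theorem determines the order of magnitude of
$E(2,k)$.

\begin{theorem}\label{main-two}
There is a constant $c>0$ such that, for all sufficiently large $k$,
\[c\,\frac{k^2}{\log k}\leq E(2,k)\leq R(3,k)-1.\]
In particular, $E(2,k)=\Theta(k^2/\log k)$.
\end{theorem}

Our second theorem shows that the order of magnitude changes again when one more point is
added to the target, and that further points change it by a factor of at most
$O(\log\log k)$.

\begin{theorem}\label{main-three}
There is a constant $c>0$ such that, for all sufficiently large $k$ and all $n\geq 3$,
\[c\,\frac{k^2}{\log\log k}\leq E(n,k)\leq \binom{k}{2}+1.\]
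\end{theorem}

Hence $E(n,k)=k^{2+o(1)}$ uniformly in $n\geq 2$. We have not been able to close the
remaining gap of order $\log\log k$ in Theorem \ref{main-three}.

Our last theorem concerns exact values. For classical ordinal Ramsey numbers, Haddad and
Sabbagh \cite{HS69} announced algorithms covering several classes of ordinals below
$\omega^\omega$; see the introduction of \cite{CH17} for the history. In the closed
setting, each known value has required an argument of its own.

\begin{theorem}\label{main-algorithm}
There is an algorithm which, given a positive integer $k$ and the Cantor normal form of an
ordinal $0<\alpha<\omega^\omega$, returns the Cantor normal form of $R^{cl}(\alpha,k)$.
\end{theorem}

Section 2 sets up a representation of ordinals by finite sequences and the colorings that
we need. Sections 3 and 4 contain the lower bounds in Theorems \ref{main-two} and
\ref{main-three} respectively. The former comes from a triangle-free Ramsey graph with a
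matching, and the latter from a random hypergraph. The upper bounds are proved in
Section 5. Section 6, which depends only on Section 2, is devoted to Theorem
\ref{main-algorithm}.

\section{Preliminaries}

\subsection{Basic terminology and definitions}

We use a version of the representation of ordinals as forests due to Pi\~na \cite{Pin15}
and to Caicedo and Hilton \cite{CH17}. Let $T_m$ be the set of strictly increasing
sequences of natural numbers of length at most $m$. We call $m$ the \emph{height} of this
tree and the empty sequence its \emph{root}. The length of $x$ is denoted by $|x|$. If $y$
is a proper initial segment of $x$, then $y$ is an \emph{ancestor} of $x$ and $x$ is a
\emph{descendant} of $y$, and the two points are \emph{comparable}. If moreover
$|x|=|y|+1$, then $x$ is a \emph{child} of $y$. A \emph{chain} is a set of pairwise
comparable points.

Put $x<y$ if $y$ is an ancestor of $x$, or if $x$ has the smaller entry at the first
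position where the two sequences differ. By induction, $T_m$ has order type $\omega^m+1$
for $m\geq 1$, while $T_0$ is a single point. Consequently, every successor ordinal below
$\omega^\omega$ is an ordered sum
\[T_{m_1}+T_{m_2}+\dots+T_{m_t},\qquad m_1\geq m_2\geq\dots\geq m_t.\]
We identify the ordinal with this sum, points in different trees being incomparable. A
limit ordinal $\gamma$ is obtained from $\gamma+1$ by deleting the last root.

The descendants of a point $x$ form an interval immediately below $x$. A strictly
increasing sequence of points converges to $x$ if and only if all but finitely many of its
terms are descendants of $x$ and their entries in position $|x|+1$ tend to infinity.

We say ``red set'' and ``blue set'' for homogeneous sets of these colors. All logarithms
are natural.

\subsection{Special types of colorings}

The \emph{type} of a finite tuple of points records the tree and the length of each point,
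together with the outcome ($<$, $=$ or $>$) of every comparison between entries of these
points. In a given ordinal below $\omega^\omega$, tuples of a given size have finitely many
types, and these can be listed effectively.

A coloring is \emph{uniform} if the color of a pair depends only on its type. This notion
plays the role of the canonical colorings of \cite{Mer19}. It has the advantage that a
uniform coloring is completely described by finitely many bits.

\begin{lemma}\label{uniform}
Let $\gamma<\omega^\omega$. If $\gamma\nrightarrow_{cl}(\alpha,k)^2$, then some uniform
coloring witnesses this.
\end{lemma}

\begin{proof}
Take any witnessing coloring. A pair is determined by its type and the set of its entries.
Applying Ramsey's theorem once for each type, we find an infinite $M\subseteq\omega$ such
that, among the points with entries in $M$, the color of a pair depends only on its type.
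Applied to each entry, the increasing enumeration of $M$ defines a map
$\gamma\to\gamma$ that is strictly increasing, continuous and type-preserving. Pull the
coloring back along this map.
\end{proof}

Both lower bounds use the following colorings. Let $H$ be a graph on $\{0,\dots,m-1\}$.
For each vertex $t$, let $I_t$ be an independent set of $H$ with $t\in I_t$. In the
\emph{coloring of $T_{m-1}$ associated with $(H,I)$}, a pair $x<y$ is red exactly when
\begin{itemize}
\item $x$ and $y$ are comparable and $|x|$ is adjacent to $|y|$ in $H$, or
\item $x$ and $y$ are incomparable and $|x|\in I_{|y|}$.
\end{itemize}
As in the construction of \cite{KS}, the aim is to keep later points from being red both
to a convergent sequence and to its limit.

\begin{lemma}\label{associated}
If $H$ has no clique of size $n+1$, then the coloring associated with $(H,I)$ has no red
closed copy of $\omega+n$. Moreover, the points of a blue set have distinct lengths, and
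the lengths in a blue chain form an independent set of $H$.
\end{lemma}

\begin{proof}
Suppose that there is such a copy. Let $x$ be its limit point and let $y_1,\dots,y_{n-1}$
be its points above $x$. The copy contains a descendant $z$ of $x$, and so $|z|$ and $|x|$
are adjacent. If some $y_i$ is not an ancestor of $x$, then it is incomparable with both
$x$ and $z$. This gives $|z|,|x|\in I_{|y_i|}$, contrary to independence. Thus
$z,x,y_1,\dots,y_{n-1}$ form a red chain, and their lengths form a clique of size $n+1$,
which is a contradiction.

Two points of the same length $t$ are incomparable, and they form a red pair because
$t\in I_t$. The assertion about chains is immediate.
\end{proof}

\section{A lower bound}

We need the following strengthening of Kim's lower bound for $R(3,k)$. It is obtained by
applying \cite[Theorem 4]{GW20} to the complete graph.

\begin{fact}[\cite{GW20}]\label{fact-gw}
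There is a constant $C$ such that, for every sufficiently large $N$, there is a
triangle-free graph on $N$ vertices in which any two disjoint sets of
$\lceil C\sqrt{N\log N}\rceil$ vertices are joined by an edge.
\end{fact}

\begin{proof}[Proof of the lower bound in Theorem \ref{main-two}]
Take a graph as in Fact \ref{fact-gw} and set $w=2\lceil C\sqrt{N\log N}\rceil$. Any two
sets of $w$ vertices contain disjoint subsets of size $w/2$, and so they are joined by an
edge even if they overlap. In particular, independent sets have fewer than $w$ elements.

Choose a maximal matching and let $H$ be the subgraph induced on the matched vertices. The
unmatched vertices are independent, so $H$ has $m>N-w$ vertices, which we label
$0,\dots,m-1$. Let $\sigma(t)$ be the vertex matched with $t$, and let $I_t$ be the
neighborhood of $\sigma(t)$ in $H$. Then $t\in I_t$, and $I_t$ is independent since $H$ is
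triangle-free. By Lemma \ref{associated}, the associated coloring has no red closed copy
of $\omega+2$, and its blue chains have fewer than $w$ points.

Assume that $S$ is a blue set of size $3w$. Let $A$ consist of its $w$ smallest points and
put $a=\max A$. If $y>a$ is an ancestor of some point of $A$, then $y$ is an ancestor of
$a$, because the descendants of $y$ form an interval immediately below $y$. The points
$y\in S$ of this kind therefore form a chain. Hence there is a set
$B\subseteq S\setminus A$ of size $w$ whose points are incomparable with all points of $A$.

The sets $\{|x|:x\in A\}$ and $\{\sigma(|y|):y\in B\}$ both have size $w$, so they are
joined by an edge. This means that $|x|\in I_{|y|}$ for some $x\in A$ and $y\in B$, and
the pair $\{x,y\}$ is red, which is a contradiction.

It follows that $\omega^{m-1}+1\nrightarrow_{cl}(\omega+2,3w)^2$. Given a large $k$, take
$N=\lfloor\varepsilon k^2/\log k\rfloor$ for a sufficiently small constant
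$\varepsilon>0$. Then $3w\leq k$, and hence $E(2,k)\geq m-1\geq N/2$.
\end{proof}

\section{Another lower bound}

For $n\geq 3$, the graph $H$ is allowed to contain triangles. We shall take its vertices
to be the edges of a hypergraph, and $I_t$ to be the set of those that intersect $t$.
Incomparable points of a blue set will then use disjoint parts of the ground set, which
will let us bound the size of a blue set by a packing argument.

Throughout this section, $N$ is a sufficiently large integer and
\[r=30,\qquad \rho=\frac{1}{70r^2},\qquad L=\log\log N,\qquad h_0=\lfloor\log^2N\rfloor.\]
All implied constants are absolute. Besides the usual Chernoff bounds, we use the following
standard estimate: if $X$ is a sum of independent indicator variables with mean at most
$\mu$, then, for $t>0$,
\begin{equation}\label{tail}
\Pr(X\geq t)\leq (e\mu/t)^t.
\end{equation}
The right-hand side is at most $2^{-t}$ when $t\geq 6\mu$.

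Let $U$ be the disjoint union of sets $U_1,\dots,U_r$ of size $N$. Call a set $A$
\emph{small} if $A\subseteq U_i$ for some $i$ and $1\leq|A|\leq h_0$. Given an $r$-partite
graph $F$ with these parts, let $B(A)$ be the set of vertices having more than $2\rho|A|$
neighbors in $A$.

\begin{lemma}\label{hypergraph}
There are an $r$-partite graph $F$ with parts $U_1,\dots,U_r$ and a family $V$ of
$r$-element cliques of $F$ with the following properties.
\begin{itemize}
\item[(a)] $|B(A)|\leq 6rNe^{-\rho|A|/3}+\log^4N$ for every small set $A$.
\item[(b)] $|V|=\Theta(LN^2)$, and any two elements of $U$ lie together in at most
$\log^2N$ members of $V$.
\item[(c)] For every small set $A$, at most $6L|A||B(A)|+\log^4N$ members of $V$ meet both
$A$ and $B(A)$.
\item[(d)] If $J\subseteq W\subseteq U$ and $|W|=\delta rN>0$, then the number of members
of $V$ that are contained in $W$ and meet $J$ is at most
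$|W|+O(LN|J|\delta^{r-2})$.
\end{itemize}
\end{lemma}

\begin{proof}
Join vertices in different parts independently with probability $\rho$. For a small set
$A$, the events $v\in B(A)$ are independent, and each has probability at most
$e^{-\rho|A|/3}$. There are $\exp(O(\log^3N))$ small sets, so by \eqref{tail}, (a) holds
with probability $1-o(1)$. The number of $r$-element cliques has mean $\Theta(N^r)$ and
variance $O(N^{2r-2})$. We may therefore fix an $F$ that satisfies (a) and has
$\Theta(N^r)$ such cliques.

Put each of these cliques in $V$ independently with probability $LN^{2-r}$. The expected
size of $V$ is $\Theta(LN^2)$, and the expected number of members containing two given
elements is at most $L$. By the Chernoff bounds and \eqref{tail}, both (b) and (c) hold
with probability $1-o(1)$.

The number considered in (d) has mean at most
\[\mu=LN^{2-r}|J||W|^{r-1}=r^{r-1}LN|J|\delta^{r-1}.\]
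By \eqref{tail}, it exceeds $|W|+100\mu/\delta$ with probability at most
$(e\delta/100)^{|W|}$. There are at most $\binom{rN}{s}2^s\leq(2e/\delta)^s$ pairs $(J,W)$
with $|W|=s=\delta rN$. Thus (d) fails with probability at most
$\sum_{s\geq1}(2e^2/100)^s<1/5$.
\end{proof}

Fix such $F$ and $V$, and put $m=|V|$. Two members of $V$ are \emph{far} if they are
disjoint and no edge of $F$ joins them. The next lemma is proved by the deletion method, in
the form used by Krivelevich \cite{Kri95}.

\begin{lemma}\label{graph}
There is a $K_4$-free graph $H$ on $V$, all of whose edges are far pairs, with the
following property. If $Z\subseteq V$ is independent in $H$ and $|Z|\geq N^{0.9}$, then two
members of $Z$ chosen independently and uniformly are far with probability less than $1/2$.
\end{lemma}

\begin{proof}
Set $s=\lceil N^{0.9}\rceil$ and $p=m^{-2/5}/10$. Make each far pair an edge independently
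with probability $p$. Call $Y\subseteq V$ \emph{dense} if $|Y|=s$ and at least half of its
pairs are far.

A dense set $Y$ spans fewer than $ps^2/10$ edges with probability $\exp(-\Omega(ps^2))$.
Let $j=\lceil ps^2/100\rceil$. The probability that there are $j$ edge-disjoint copies of
$K_4$, each having an edge inside $Y$, is at most
\[\frac{(s^2m^2p^6)^j}{j!}\leq\left(\frac{e\,10^{-5}ps^2}{j}\right)^j\leq e^{-j}.\]
There are at most $m^s$ dense sets, and $ps=N^{0.1-o(1)}$ is much larger than $\log m$. So
we can choose the graph in such a way that neither event occurs for any dense set.

Delete all edges of a maximal family of edge-disjoint copies of $K_4$. The resulting graph
$H$ is $K_4$-free. Each dense set has lost at most $6(j-1)<ps^2/10$ edges, and hence still
spans an edge. Finally, if $|Z|\geq s$ and at least half of the pairs in $Z$ are far, then
$Z$ has a dense subset by averaging, and so it is not independent.
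\end{proof}

Fix such an $H$. We next show that most members of an independent set pass through a few
elements of $U$.

\begin{lemma}\label{cover}
Let $Z\subseteq V$ be independent in $H$ and let $0<\eta\leq1$. There is a set
$J\subseteq U$ of size $O(1/\eta)$ that meets all but $O(LN\eta^3+N^{0.92})$ members of $Z$.
\end{lemma}

\begin{proof}
Call a random element of $U_i$ \emph{spread} if it takes each value with probability at
most $\log^{-5}N$. We first observe that
\begin{equation}\label{spread}
\Pr(uv\in F)\leq3\rho
\quad\text{if $u\in U_i$ and $v\in U_j$ are independent and spread.}
\end{equation}
Indeed, no value of $u$ has probability above $1/h_0$, so its distribution is a convex
combination of uniform distributions on sets $A\subseteq U_i$ of size $h_0$. For each of
these sets, Lemma \ref{hypergraph}(a) gives $|B(A)|\leq2\log^4N$. Hence the probability in
question is at most $2\rho+2/\log N$.

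For $x\in V$, let $x_i$ be its element in $U_i$. The \emph{degree} of $u\in U$ is the
number of members of $Z$ containing $u$. Let $d(i,h)$ be the $h$-th largest degree in
$U_i$. We claim that
\begin{equation}\label{decay}
d(i,h)\leq O(LNe^{-\rho h/3})+N^{0.9}\qquad\text{for }10\leq h\leq h_0.
\end{equation}
Write $d=d(i,h)$ and assume that $d\geq N^{0.9}$. Let $A$ consist of $h$ elements of $U_i$
of largest degree. Form $Z'\subseteq Z$ by taking $d$ members through each element of $A$,
so that $|Z'|=hd$. Choose $x,y\in Z'$ independently and uniformly. Then $x_i$ is uniform on
$A$. For $j\neq i$, Lemma \ref{hypergraph}(b) shows that $x_j$ takes each value with
probability at most $(\log^2N)/d$, and so it is spread. The same holds for $y$.

Let $\beta$ be the probability that $x$ meets $B(A)$. If $x$ and $y$ are not far, then one
of the following events occurs.
\begin{itemize}
\item They intersect. This has probability at most $1/h+o(1)$.
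\item $x_jy_{j'}\in F$ for some $j,j'\neq i$. By \eqref{spread}, this has probability at
most $3r^2\rho$.
\item One of them meets $B(A)$. This has probability at most $2\beta$.
\item One of them avoids $B(A)$ and contains a neighbor of the element of the other in $A$.
This has probability at most $4r\rho$.
\end{itemize}
Since $3r^2\rho+4r\rho\leq1/10$, Lemma \ref{graph} yields $1/2<1/5+o(1)+2\beta$, and hence
$\beta\geq1/8$. By Lemma \ref{hypergraph}(c),
\[hd/8\leq6Lh|B(A)|+\log^4N.\]
Together with Lemma \ref{hypergraph}(a), this proves \eqref{decay}.

List each part by decreasing degree, and let $J_h$ consist of the first $h$ elements of
every part. Let $Z_0$ be the set of members of $Z$ that avoid $J_{h_0}$. By \eqref{decay},
each element of $U$ lies in at most $2N^{0.9}$ members of $Z_0$. If $|Z_0|\geq N^{0.91}$,
then every coordinate of a uniformly chosen member of $Z_0$ is spread. By \eqref{spread},
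two independent choices then fail to be far with probability at most $3r^2\rho+o(1)<1/2$,
contradicting Lemma \ref{graph}. Thus $|Z_0|<N^{0.91}$.

Summing \eqref{decay} over the elements of $J_{h_0}\setminus J_h$, we see that, for
$10\leq h\leq h_0$, the number of members of $Z$ avoiding $J_h$ is
$O(LNe^{-\rho h/3}+N^{0.92})$. The lemma follows on taking
$h=\min\{\lceil10/\eta\rceil,h_0\}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main-three}]
For $t\in V$, let $I_t=\{v\in V:v\cap t\neq\emptyset\}$. Clearly $t\in I_t$. Since $t$ is a
clique of $F$, no two members of $I_t$ are far, and so $I_t$ is independent in $H$. Label
the members of $V$ by $0,\dots,m-1$ in any way, and consider the coloring of $T_{m-1}$
associated with $(H,I)$. By Lemma \ref{associated}, it has no red closed copy of
$\omega+3$.

Let $S$ be a blue set. We shall show that $|S|=O(LN)$. For $x\in S$, let $v(x)$ be the
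member of $V$ with label $|x|$. The map $v$ is injective, it sends chains to independent
sets of $H$, and it sends incomparable points to disjoint subsets of $U$. Define
\[W_x=\bigcup\{v(y): y\in S\text{ is equal to }x\text{ or is a descendant of }x\},
\qquad \delta_x=\frac{|W_x|}{rN}.\]
If $x$ and $x'$ are incomparable, then $W_x\cap W_{x'}=\emptyset$.

Set $\eta_0=1$ and $\eta_{i+1}=\eta_i^2/2$. Let $\ell$ be least with
$\eta_\ell<N^{-0.04}$, so that $\ell=O(L)$. Partition $S$ into the classes
\[S_i=\{x\in S:\eta_{i+1}<\delta_x\leq\eta_i\}\quad(i<\ell),
\qquad S_\ell=\{x\in S:\delta_x\leq\eta_\ell\}.\]
Call $x\in S_i$ a \emph{top} of $S_i$ if it has no ancestor in $S_i$, and in this case let
$Q_x$ consist of $x$ and its descendants in $S_i$. The sets $Q_x$ partition $S_i$. The tops
of $S_i$ are pairwise incomparable, and so their weights $\delta_x$ add up to at most $1$.

Suppose first that $i<\ell$. Write $\eta=\eta_i$ and let $x$ be a top of $S_i$. The points
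$y\in Q_x$ without descendants in $Q_x$ have disjoint sets $W_y\subseteq W_x$, and each of
them satisfies $\delta_y>\eta^2/2$. Hence $Q_x$ is a union of at most
$2\delta_x/\eta^2\leq2/\eta$ chains. Apply Lemma \ref{cover} to the image of each chain,
and let $J$ be the union of the resulting sets, intersected with $W_x$. Then
$|J|=O(\eta^{-2})$. As $\eta\geq N^{-0.04}$, the number of $y\in Q_x$ for which $v(y)$
avoids $J$ is
\[O\big(\delta_x\eta^{-2}(LN\eta^3+N^{0.92})\big)=O\big(\delta_x(LN\eta+N)\big).\]
By Lemma \ref{hypergraph}(d) and the inequality $\delta_x\leq\eta$, the number of remaining
points of $Q_x$ is at most
\[rN\delta_x+O(LN\eta^{-2}\delta_x^{r-2})=O\big(\delta_x(N+LN\eta)\big).\]
Summing over the tops, we get $|S_i|=O(N+LN\eta_i)$.

Now let $x$ be a top of $S_\ell$. Since $\delta_x^{r-2}<N^{-1.12}$, Lemma
\ref{hypergraph}(d) with $J=W=W_x$ gives
\[|Q_x|\leq rN\delta_x+O(LN^2\delta_x^{r-1})=O(N\delta_x).\]
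Thus $|S_\ell|=O(N)$. Altogether,
\[|S|=O\Big((\ell+1)N+LN\sum_{i<\ell}\eta_i\Big)=O(LN).\]

Given a large $k$, take $N=\lfloor\varepsilon k/\log\log k\rfloor$ for a sufficiently small
constant $\varepsilon>0$. Then there is no blue set of size $k$. Therefore, for all
$n\geq3$,
\[E(n,k)\geq E(3,k)\geq m-1=\Theta(LN^2)=\Theta(k^2/\log\log k).\qedhere\]
\end{proof}

\section{Two upper bounds}

Fix $n\geq1$ and $k\geq2$. The two lemmas of this section correspond to two ways of
extending a red closed copy of $\omega+1$: by ancestors of its limit point, or by points of
a later tree. In both proofs we use that, in the absence of a blue set of size $k$, every
infinite set has an infinite red subset.

\begin{lemma}\label{upper-one}
$R^{cl}(\omega+n,k)\leq\omega^{R(n+1,k)-1}+1$.
\end{lemma}

\begin{proof}
Let $m=R(n+1,k)-1$. By Lemma \ref{uniform}, it suffices to consider a uniform coloring of
$T_m$ with no blue set of size $k$. A maximal chain has $R(n+1,k)$ points, so it contains a
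red set $x_0<x_1<\dots<x_n$. Choose a sequence of descendants of $x_1$, each of length
$|x_0|$, converging to $x_1$. Each of its terms forms with each of $x_1,\dots,x_n$ a pair
of the same type as $x_0$ does. An infinite red subsequence, together with
$x_1,\dots,x_n$, is therefore a red closed copy of $\omega+n$.
\end{proof}

\begin{lemma}\label{upper-two}
$R^{cl}(\omega+n,k)\leq\omega^{\binom k2+1}\cdot k+1$.
\end{lemma}

\begin{proof}
Let $m=\binom k2+1$. The ordinal on the right is the sum of $k$ copies of $T_m$. Assume
that it has a uniform coloring with no red closed copy of $\omega+n$ and no blue set of
size $k$.

Let $T$ be one of the $k$ trees and let $y$ be a non-root point of a later tree. For
$1\leq\ell\leq m$, the points of $T$ of length $\ell$ whose entries exceed those of $y$ all
form pairs of the same color with $y$. Let $I(T,y)$ be the set of those $\ell$ for which
this color is red.

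We claim that two comparable points of $T$ with lengths in $I(T,y)$ always form a blue
pair. Suppose that this fails for the lengths $\ell<\ell'$. The tree of $y$ has infinitely
many points of length $|y|$, so we can choose a red set $Y$ of $n-1$ of them. Take $x\in T$
of length $\ell$ with entries above all entries in $Y$, and a red sequence of descendants
of $x$ of length $\ell'$ converging to $x$. By uniformity, this sequence, $x$ and $Y$
together form a red closed copy of $\omega+n$. This proves the claim.

We now construct a blue set of non-root points $y_1,\dots,y_k$, with $y_j$ in the $j$-th
tree from the right. Choose $y_1$ arbitrarily. Suppose that $y_1,\dots,y_j$ have been
chosen, where $j<k$. Let $T$ be the next tree, and fix a maximal chain of $T$ whose entries
exceed all those used so far. For $i\leq j$, put
\[D_i=I(T,y_i)\setminus\bigcup_{i'<i}I(T,y_{i'}).\]
By the claim, the points of the chain with lengths in $D_i$ form a blue set together with
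$y_1,\dots,y_{i-1}$. Hence $|D_i|\leq k-i$, and
\[\Big|\bigcup_{i\leq j}I(T,y_i)\Big|\leq\sum_{i\leq j}(k-i)\leq\binom k2<m.\]
So some non-root point of the chain is blue to all of $y_1,\dots,y_j$, and we take it as
$y_{j+1}$. In the end we obtain a blue set of size $k$, which is a contradiction.
\end{proof}

Lemma \ref{upper-one} with $n=2$ gives the upper bound in Theorem \ref{main-two}, and Lemma
\ref{upper-two} gives the one in Theorem \ref{main-three}. Both theorems are now proved.

\section{An algorithm}

Fix $0<\alpha<\omega^\omega$ and a positive integer $k$. Call an ordinal $\gamma$
\emph{sufficient} if $\gamma\rightarrow_{cl}(\alpha,k)^2$. We shall show that sufficiency
is decidable below $\omega^\omega$, that some ordinal below $\omega^\omega$ is sufficient,
and that the least one can be located by finitely many tests.

Let $\hat\gamma$ denote $\gamma$ if $\gamma$ is a successor and $\gamma+1$ if it is a
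limit. Write $\hat\alpha=T_{a_1}+\dots+T_{a_t}$. List the non-root points of $\hat\alpha$
by increasing last entry, breaking ties by the order of $\hat\alpha$. Each point has
finitely many predecessors in this list, and it appears before its descendants. The type
of a pair $(u,v)$ determines the order in which the non-empty initial segments of $u$ and
$v$ appear.

Let $0<\gamma<\omega^\omega$. A \emph{frame} consists of points $z_1<\dots<z_t$ of
$\hat\gamma$ and, for each $i$, integers
\[|z_i|=\ell_{i,0}<\ell_{i,1}<\dots<\ell_{i,a_i}\]
not exceeding the height of the tree of $z_i$. Its \emph{type} consists of these integers
and the type of $(z_1,\dots,z_t)$. A map $\psi:\hat\alpha\to\hat\gamma$ is \emph{standard}
with this frame if the following hold.
\begin{itemize}
\item The root of the $i$-th tree is sent to $z_i$.
\item If $v$ is a child of $u$ in the $i$-th tree, then $\psi(v)$ has length
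$\ell_{i,|v|}$ and extends $\psi(u)$. We call the added entries the \emph{block} of $v$.
\item The entries of each block exceed the entries of $z_1,\dots,z_t$ and those of the
blocks of all earlier points in the list.
\end{itemize}
Every frame admits a standard map. Such a map is strictly increasing and continuous on
each tree. It also sends the $(i+1)$-st tree above $z_i$, because $z_i<z_{i+1}$ and the
entries added to $z_{i+1}$ exceed those of $z_i$. Thus $\psi[\alpha]$ is a closed copy of
$\alpha$, which we call a \emph{standard copy}. Note that it meets at most $t$ trees, and
that the type of $(\psi(u),\psi(v))$ can be computed from the type of $(u,v)$ and the type
of the frame.

\begin{lemma}\label{standard}
Every closed copy of $\alpha$ in $\gamma$ contains a standard copy. Consequently, one can
decide from $\alpha$, $k$ and $\gamma$ whether $\gamma$ is sufficient.
\end{lemma}

\begin{proof}
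Enumerate the closed copy, adding its supremum if $\alpha$ is a limit. This gives a
strictly increasing continuous map $\varphi:\hat\alpha\to\hat\gamma$. If $u$ has children,
then their images converge to $\varphi(u)$. So all but finitely many of these images are
descendants of $\varphi(u)$, and their first added entries tend to infinity.

By induction on the height, each tree of $\hat\alpha$ has a subtree with the same root in
which
\begin{itemize}
\item every point of less than maximal length retains infinitely many children,
\item $\varphi$ sends the children of a point to descendants of its image, and
\item $|\varphi(u)|$ depends only on $|u|$.
\end{itemize}
Indeed, apply the induction hypothesis below each child of the root, and keep infinitely
many children whose images are descendants of the image of the root and which give the
same sequence of lengths.

These lengths and the images of the roots form a frame. Define $\psi$ along the list as
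follows. If $v$ is a child of $u$ and $\psi(u)=\varphi(u')$, let $\psi(v)=\varphi(v')$ for
a retained child $v'$ of $u'$ whose added entries exceed all entries used so far. Then
$\psi$ is standard and $\psi[\alpha]\subseteq\varphi[\alpha]$.

For the second assertion, by Lemma \ref{uniform} we only need to inspect the finitely many
uniform colorings of $\gamma$. To see whether one of them has a blue set of size $k$, we
check the finitely many types of $k$-tuples. To see whether it has a red closed copy of
$\alpha$, we check the finitely many types of frames. The type of a frame effectively
determines whether the corresponding standard copies lie in $\gamma$ and which types of
pairs they contain.
\end{proof}

The next lemma guarantees that our search terminates. Its proof enlarges a blue set by
substituting a blue set for one point of a blue pair, in the spirit of the theorem of
Erd\H{o}s and Milner \cite{EM72}.

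\begin{lemma}\label{terminates}
For some finite $m$, the ordinal $T_m$ is sufficient.
\end{lemma}

\begin{proof}
Enlarging $\alpha$, we may assume that $\alpha=T_a$ with $a\geq1$. Suppose that $T_m$ has a
uniform coloring with no red closed copy of $\alpha$. We shall find a blue set of size $k$,
provided that $m$ is large in terms of $a$ and $k$.

The type of a frame is now just a set $\{\ell_0<\dots<\ell_a\}\subseteq\{0,\dots,m\}$.
Assign to each such set the type of some pair in $T_a$ that the corresponding standard maps
send to a blue pair. By the finite Ramsey theorem, there is a set
\[\Lambda=\{\lambda_0<\lambda_1<\dots<\lambda_{(k+1)a}\}\]
all of whose $(a+1)$-element subsets are assigned the type of one pair $\{u,v\}$. Let $b$
be the length of the longest common initial segment of $u$ and $v$. We may write $|u|=b+p$
and $|v|=b+q$, where $p\geq q\geq0$ and $p\geq1$.

Call a pair $\{x,y\}\subseteq T_m$ \emph{good} if, for some $\ell_0<\dots<\ell_a$ in
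$\Lambda$, the following hold. The two points share an initial segment of length $\ell_b$.
After it, $x$ consists of $p$ blocks ending in positions $\ell_{b+1},\dots,\ell_{b+p}$,
and $y$ consists of $q$ blocks ending in positions $\ell_{b+1},\dots,\ell_{b+q}$. These
blocks lie in disjoint intervals of $\omega$, ordered as the corresponding initial segments
of $u$ and $v$ are in our list. By the choice of $\Lambda$, good pairs are blue.

We prove the following by induction on $j\geq1$. If $h\geq b$ and $h+(j-1)p\leq ka$, then
there are $j$ points, any two of which form a good pair, that share an initial segment of
length $\lambda_h$ and have lengths in $\{\lambda_h,\dots,\lambda_{h+(j-1)p}\}$. Moreover,
if $p=q$, then they all have length $\lambda_{h+(j-1)p}$.

For $j=1$, take any point of length $\lambda_h$. For $j>1$, take a set $X$ of $j-1$ points
given by the induction hypothesis with $h+p$ in place of $h$. Their common initial segment
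contains $p-1$ consecutive blocks that start after position $\lambda_h$ and end in
positions $\lambda_{h+1},\dots,\lambda_{h+p-1}$. Regard all entries of all points of $X$
beyond position $\lambda_{h+p-1}$ as a single $p$-th block. Applying a strictly increasing
map to the entries, which preserves types, we may assume that there are large gaps around
these blocks.

Form a point $y$ from the first $\lambda_h$ common entries by appending $q$ new blocks,
placed in the gaps in the order prescribed by $u$ and $v$. Let these blocks end in
positions $\lambda_{h+1},\dots,\lambda_{h+q}$, except that the last one ends in position
$\lambda_{h+(j-1)p}$ if $p=q$. For each $x\in X$, the pair $\{x,y\}$ is good, with
\[\ell_{b+i}=\lambda_{h+i}\quad(0\leq i<p),\qquad \ell_{b+p}=|x|.\]
The remaining $\ell_i$ can be chosen in $\Lambda$ because $h\geq b$ and
$|x|\leq\lambda_{ka}$. This completes the induction. Taking $h=b$ and $j=k$, we obtain a
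blue set of size $k$.
\end{proof}

One difficulty remains. To recognize that $R^{cl}(\alpha,k)$ is a limit ordinal, as it is
for $R^{cl}(\omega^2,3)=\omega^6$, we have to rule out infinitely many smaller ordinals by
a finite computation.

\begin{lemma}\label{coefficient}
Let $j\geq0$ and let $\delta$ be a possibly empty sum of trees of non-increasing heights
greater than $j$. Let $\delta(c)$ denote $\delta$ followed by $c$ copies of $T_j$. From
$\alpha$, $k$, $\delta$ and $j$ one can compute an integer $c_0$ such that, if $\delta(c)$
is sufficient for some finite $c$, then $\delta(c_0)$ is sufficient.
\end{lemma}

\begin{proof}
Let $h=\max\{t,k,3\}$ and let $g$ be the number of uniform colorings of $\delta(2)$.
Compute $c_0$ such that every coloring of the pairs from a set of size $c_0$ with $g$
colors has a homogeneous set of size $h$.

Suppose that a uniform coloring witnesses that $\delta(c_0)$ is not sufficient. Any two of
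the $c_0$ added trees, together with $\delta$, carry a uniform coloring of $\delta(2)$.
Choose $h$ added trees such that any two of them give the same coloring. Since $h\geq3$,
one of these trees occurs both as the first and as the second tree of a pair. So this
coloring of $\delta(2)$ induces the same coloring of $\delta(1)$ whichever added tree is
removed.

For every $c\geq h$, we may therefore color $\delta(c)$ by using this coloring on $\delta$
together with each pair of added trees. The restriction to $\delta$ and any $h$ added trees
is a copy of a restriction of the original coloring. A set of size $k$ meets at most $h$
trees, and so does a standard copy of $\alpha$. Hence there is no blue set of size $k$ and,
by Lemma \ref{standard}, no red closed copy of $\alpha$. Thus no $\delta(c)$ is sufficient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-algorithm}]
Using Lemma \ref{standard}, test $T_1,T_2,\dots$ until a sufficient $T_m$ is found. This
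process stops by Lemma \ref{terminates}. Start with $\delta$ empty and $j=m-1$. At each
stage, $\delta$ is a sum of trees of heights greater than $j$ which is not sufficient,
whereas $\delta+T_{j+1}$ is sufficient. Compute $c_0$ as in Lemma \ref{coefficient} and
test $\delta(c_0)$.

Suppose that $\delta(c_0)$ is not sufficient. Then no $\delta(c)$ is sufficient, and so
$R^{cl}(\alpha,k)\geq\theta$, where $\theta=\delta+\omega^{j+1}$. Since
$\delta+T_{j+1}=\theta+1$ is sufficient, one further test decides whether the answer is
$\theta$ or $\theta+1$.

Suppose that $\delta(c_0)$ is sufficient. Find the largest $c<c_0$ for which $\delta(c)$ is
not sufficient. If $j=0$, then the answer is $\delta(c)+1$. Otherwise, replace $\delta$ by
$\delta(c)$ and $j$ by $j-1$, and proceed to the next stage. After at most $m$ stages, the
algorithm returns $R^{cl}(\alpha,k)$.
\end{proof}

\begin{thebibliography}{DGKST26}

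\bibitem[AKS80]{AKS80}
M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi, \emph{A note on Ramsey numbers},
J. Combin. Theory Ser. A \textbf{29} (1980), 354--360.

\bibitem[Bau86]{Bau86}
J.~E. Baumgartner, \emph{Partition relations for countable topological spaces},
J. Combin. Theory Ser. A \textbf{43} (1986), 178--195.

\bibitem[CH17]{CH17}
A.~E. Caicedo and J.~Hilton, \emph{Topological Ramsey numbers and countable ordinals},
Foundations of mathematics, Contemp. Math., vol. 690, Amer. Math. Soc., 2017, pp.~87--120.

\bibitem[DGKST26]{DGKST}
N.~Duman, \"O.~G\"on\"ul, B.~Kaya, J.~Saxena and Y.~Tamer,
\emph{On closed Ramsey numbers of small countable ordinals}, arXiv:2604.23433 (2026).

\bibitem[EM72]{EM72}
P.~Erd\H{o}s and E.~C. Milner, \emph{A theorem in the partition calculus},
Canad. Math. Bull. \textbf{15} (1972), 501--505.

\bibitem[ER56]{ER56}
P.~Erd\H{o}s and R.~Rado, \emph{A partition calculus in set theory},
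Bull. Amer. Math. Soc. \textbf{62} (1956), 427--489.

\bibitem[GW20]{GW20}
H.~Guo and L.~Warnke, \emph{Packing nearly optimal Ramsey $R(3,t)$ graphs},
Combinatorica \textbf{40} (2020), 63--103.

\bibitem[HS69]{HS69}
L.~Haddad and G.~Sabbagh, \emph{Sur une extension des nombres de Ramsey aux ordinaux},
C. R. Acad. Sci. Paris S\'er. A-B \textbf{268} (1969), A1165--A1167.

\bibitem[Kim95]{Kim95}
J.~H. Kim, \emph{The Ramsey number $R(3,t)$ has order of magnitude $t^2/\log t$},
Random Structures Algorithms \textbf{7} (1995), 173--207.

\bibitem[Kri95]{Kri95}
M.~Krivelevich, \emph{Bounding Ramsey numbers through large deviation inequalities},
Random Structures Algorithms \textbf{7} (1995), 145--155.

\bibitem[KS20]{KS}
B.~Kaya and I.~Sa\u{g}lam, \emph{On the closed Ramsey numbers $R^{cl}(\omega+n,3)$},
arXiv:2005.09519 (2020).

\bibitem[Mer19]{Mer19}
O.~Mermelstein, \emph{Calculating the closed ordinal Ramsey number
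$R^{cl}(\omega\cdot2,3)$}, Israel J. Math. \textbf{230} (2019), 387--407.

\bibitem[Mer20]{Mer20}
O.~Mermelstein, \emph{The closed ordinal Ramsey number $R^{cl}(\omega^2,3)=\omega^6$},
Proc. Amer. Math. Soc. \textbf{148} (2020), 413--419.

\bibitem[Pi\~n15]{Pin15}
C.~Pi\~na, \emph{A topological Ramsey classification of countable ordinals},
Acta Math. Hungar. \textbf{147} (2015), 477--509.

\end{thebibliography}

\end{document}
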